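\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{\mathbb{P}}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\CSP}{CSP}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Enk}{E_{n,k}}
\newcommand{\cube}{\{-1,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[1]{\langle #1\rangle}

\title{A Short Proof of Extended Formulation Lower Bounds\\ for Refuting Random CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refuting a random constraint satisfaction problem (CSP) is believed to be hard
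over a wide range of densities. Brown-Cohen and Raghavendra proved this for
linear programs. If the predicate has arity $k$ and supports a $(t-1)$-wise
uniform distribution, they showed that an extended formulation which strongly
refutes random instances with $\Delta n$ constraints needs size
$\exp((n^{t-2}/\Delta^2)^{(1-\nu)/k})$ for every $\nu>0$.

We give a short, self-contained proof of their theorem, with the better bound
$\exp(\Omega((n^{t-2}/\Delta^2)^{1/t}))$. Like them we use pseudocalibration,
but we use it to write down a feasible point of the linear program. The
analysis rests on one estimate, which reduces to the even moments of a sum of
random signs. It needs no non-negative factorization, no hypercontractivity,
and no decomposition into blockwise-dense distributions.
\end{abstract}

\section{Introduction}

Random constraint satisfaction problems are a standard source of conjecturally
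hard instances, with consequences in areas such as hardness of approximation
\cite{Fei02}. Unconditional evidence for their hardness comes from lower bounds
against restricted algorithms. This paper concerns the class of all linear
programming relaxations.

\paragraph{Refuting random CSPs.}
An instance $I$ of $\CSP(P)$ is a list of constraints on $n$ boolean variables,
each applying the predicate $P$ to $k$ literals. Once the density $\Delta$ of
constraints per variable is a large constant, every assignment typically
violates a constant fraction of a random instance. To \emph{$\eta$-strongly
refute} the instance is to certify that no assignment satisfies more than a
$1-\eta$ fraction of it. If $P$ supports no $t$-wise uniform distribution on
its satisfying assignments, this can be done efficiently at densities somewhat
above $n^{(t-2)/2}$ \cite{AOW15}.

\paragraph{Extended formulations.}
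In the model of Yannakakis \cite{Yan91}, one polyhedron is chosen for each $n$,
and the instance enters only through the linear objective. The size of the
formulation is its number of inequalities. Brown-Cohen and Raghavendra proved
the following lower bound in this model.

\begin{theorem}[{\cite[Theorem 1.2]{BR20}}]\label{thm:br}
Suppose the $k$-ary predicate $P$ supports a $(t-1)$-wise uniform distribution
on its satisfying assignments. Fix $\eps,\eta,\nu>0$ and let
$1<\Delta<n^{\frac{t-2}{2}-\eps}$. If an LP formulation $\eta$-strongly refutes
a random instance of $\CSP(P)$ of density $\Delta$ with constant probability,
then its size is
\[
 \Omega\left(\exp\left(\left(\frac{n^{t-2}}{\Delta^2}\right)^{\frac{1-\nu}{k}}\right)\right).
\]
\end{theorem}

\subsection{Our Results}

We give a simpler proof of Theorem~\ref{thm:br}. It yields the following
stronger statement, in which $|I|$ is the number of constraints of $I$ and
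$\LP(I)$ is the value of the relaxation.

\begin{theorem}\label{thm:main}
Let $3\le t\le k$, and suppose the $k$-ary predicate $P$ supports a
$(t-1)$-wise uniform distribution on its satisfying assignments. For each
$\gamma>0$ there is $c>0$ such that the following holds for every $\eps>0$ and
all sufficiently large $n$. Let $1<\Delta<n^{\frac{t-2}{2}-\eps}$ and put
$D=(n^{t-2}/\Delta^2)^{1/t}$. Then for every LP formulation of $\CSP(P)$ of
size at most $e^{cD}$, a random instance $I$ of density $\Delta$ satisfies
\[
 \Prob_I\left[\LP(I)\ge |I|-e^{-cD}\right]\ge 1-\gamma .
\]
\end{theorem}

Thus the exponent $(1-\nu)/k$ improves to $1/t$, and the linear program fails
even to certify the upper bound $|I|-1$. For random $k$-SAT and $k$-XOR at
constant density, the size bound is $\exp(\Omega(n^{1-2/k}))$.

\paragraph{What is simpler.}
We keep two ideas from \cite{BR20}. The first is to truncate the planted
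density. The second is that, after a few constraints are fixed, the truncated
density is a non-negative factor times a function close to $1$, plus an error of
high degree. The rest of the argument changes as follows.
\begin{itemize}
\item In \cite[Sections 4--5]{BR20}, the Fourier coefficients of the planted
density and its conditionings are computed in a biased basis, counted, and fed
into a hypercontractive tail bound. We instead compare each level of the density
with a power of one polynomial in $\frac1n\sum_i x_i$ (Lemma~\ref{lem:moment}).
\item In \cite[Section 6]{BR20}, a recursive algorithm with a truncation
subroutine splits an arbitrary distribution into blockwise-dense pieces and two
error sets. We apply a single restriction to the set of bad instances
(Lemma~\ref{lem:nonneg}).
\item In \cite[Section 7]{BR20}, the objective value needs a separate variance
computation, and the contradiction comes from a non-negative factorization. We
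get the objective value from an identity (Lemma~\ref{lem:value}), and then
exhibit a feasible point.
\end{itemize}
The proof uses no outside result beyond the inequalities of Markov and Chebyshev.

\subsection{Related Work}

As far as we know, the argument of \cite{BR20} is the only earlier proof of
Theorem~\ref{thm:br}. For worst-case CSPs, size lower bounds were obtained for
linear programs in \cite{CLRS13,KMR17} and for semidefinite programs in
\cite{LRS15}. Very recently, Kothari and Lin \cite{KL26} reached
$\exp(\Omega(n/\log^2 n))$ for semidefinite programs. These works start from a
hierarchy lower bound and embed the gap instance in a larger set of variables.
The resulting instances are far from uniformly random, so these theorems do not
give Theorem~\ref{thm:br}.

For the sum-of-squares hierarchy on random instances, the degree lower bound
$\Omega(n/(\Delta^{2/(t-2)}\log\Delta))$ is known \cite{KMOW17}, extending
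\cite{Gri01,Sch08}. The exponent $D=(n/\Delta^{2/(t-2)})^{1-2/t}$ in
Theorem~\ref{thm:main} is smaller, and we do not close this gap.

Our tools have precedents. Pseudocalibration is due to Barak et al.\
\cite{BHK16}. Passing to a maximizing restriction is the basic step behind
blockwise-density \cite{GLMWZ16,KMR17} and behind spread set systems
\cite{ALWZ21}. Comparing even moments through Fourier coefficients is the
majorant principle of Hardy and Littlewood \cite{HL35}, and the reduction to
moments of one scalar resembles the overlap calculations of the low-degree
method \cite{KWB19}. The correction that makes our point feasible is a primal
counterpart of the hyperplane separation bound used in \cite{Rot17}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Throughout, $x$ is uniform in $\cube^n$ and independent of the random instance
$I$, and $\bar x=\frac1n\sum_i x_i$. An expectation without a subscript is over
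both $x$ and $I$. For $f\colon\cube^n\to\R$ and $\alpha\subseteq[n]$ we write
$\widehat f(\alpha)=\E_x[f(x)\prod_{i\in\alpha}x_i]$. We put $m=\Delta n$, and
we assume that $n$ is large in terms of the constants $k,\eps,\gamma$.

\subsection{Random Instances of Constraint Satisfaction Problems}

Let $\Enk$ be the set of \emph{scopes}, that is, ordered $k$-tuples of distinct
elements of $[n]$. A \emph{constraint} is a pair $(S,b)\in\Enk\times\cube^k$.
It is satisfied by $x$ if $P(b\circ x_S)=1$, where
$b\circ x_S=(b_1x_{S_1},\dots,b_kx_{S_k})$. Let $f_I(x)$ be the number of
constraints of $I$ that $x$ satisfies, and let $V_I(x)=|I|-f_I(x)$ be the number
it violates.

There are two usual models of a random instance. In the first, we draw $m$
independent uniform constraints. In the second, which is the one analyzed in
\cite{BR20}, each scope is present independently with probability $m/|\Enk|$ and
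receives uniform signs $b$. We treat both at once. In each, the instance is a
tuple $I=(I_1,\dots,I_M)$ of $M\le n^k$ independent \emph{slots}, each slot is
empty or holds one constraint, and
\begin{equation}\label{eq:model}
 \sum_{j=1}^M\Prob[I_j\text{ has scope }S]=\frac{m}{|\Enk|}
 \qquad\text{for every }S\in\Enk .
\end{equation}
In particular $|I|$ has mean $m$ and variance at most $m$. For $T\subseteq[M]$
we write $I_T=(I_j)_{j\in T}$. We condition only on values of $I_T$ that have
positive probability.

Let $\rho\colon\cube^k\to[0,2^k]$ be the density, relative to the uniform
measure, of a $(t-1)$-wise uniform distribution supported on $P^{-1}(1)$. Then
$\rho$ vanishes wherever $P$ does, and
\begin{equation}\label{eq:rho}
 \rho(z)=1+\sum_{Z\subseteq[k],\ |Z|\ge t}\widehat\rho(Z)\prod_{i\in Z}z_i,
 \qquad |\widehat\rho(Z)|\le1 .
\end{equation}

\subsection{Linear Programming Formulations}

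\begin{definition}
An \emph{LP formulation} of $\CSP(P)$ of size $R$ consists of a polyhedron
\[
 Q=\{y : \inner{a_i,y}\le\beta_i\text{ for }i=1,\dots,R\}
\]
in a real space of any dimension, a point $y^x\in Q$ for each assignment $x$,
and a vector $w^I$ for each instance $I$, such that $\inner{w^I,y^x}=f_I(x)$ for
all $I$ and $x$. Its value on $I$ is $\LP(I)=\sup_{y\in Q}\inner{w^I,y}$.
\end{definition}

As in \cite{BR20}, the formulation \emph{$\eta$-strongly refutes} $I$ if
$\LP(I)\le(1-\eta)m$. Our proof applies equally with $(1-\eta)|I|$ in place of
$(1-\eta)m$.

\section{Proof Overview}

If $I$ had a satisfying assignment, we could average the points $y^x$ over
satisfying assignments and get a point of $Q$ with value $|I|$. We imitate this
with a signed average $L_I$, obtained by truncating the density of the planted
distribution. With good probability $L_I$ has total mass about $1$ and gives
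almost no weight to violated constraints.

The main issue is feasibility. The slack of an inequality of $Q$ is a
non-negative function $q(x)$ that does not depend on $I$. We show that for each
fixed such $q$, the number $L_I(q)$ is almost non-negative, except with
exponentially small probability. If the set of bad instances were larger, then
after fixing a few slots it would be well spread over the other slots. On
average over a well spread set, $L_I$ is close to integration against a
non-negative function, so the instances in the set cannot all be bad.

A union bound over the $R$ inequalities now gives an almost feasible point. We
repair it by adding, for each inequality, a tiny mass on the assignment where
that inequality has the most slack.

\paragraph{Outline of the rest of the paper.}
Section~\ref{sec:pseudo} defines $L_I$ and proves the moment estimate.
Section~\ref{sec:nonneg} proves the non-negativity statement.
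Section~\ref{sec:lb} bounds the objective value and constructs the feasible
point.

\section{Pseudo-Calibration}\label{sec:pseudo}

\paragraph{Setting parameters.}
Let $\delta=\min(2^{-k-2},\gamma/7)$, and let $d$ be the largest even integer
such that
\begin{equation}\label{eq:d}
 2^{k+2}\,m\,(3td/n)^{t/2}\le\delta^2 .
\end{equation}
Since $D=n/m^{2/t}$, we have $d\ge c_0D-2$ for a constant $c_0>0$ depending only
on $k,t,\delta$. Since $D\ge n^{2\eps/t}$, the quantity $2^{d}$ grows faster
than any power of $n$.

\subsection{The Planted Density}

Define $\phi_j=\rho(b\circ x_S)-1$ if $I_j=(S,b)$, and $\phi_j=0$ if $I_j$ is
empty. This function of $x$ and $I_j$ satisfies
\begin{equation}\label{eq:phi}
 1+\phi_j\ge0,\qquad 1+|\phi_j|\le2^k,\qquad
 1+\phi_j=0\ \text{ if $x$ violates $I_j$}.
\end{equation}
The product $\prod_j(1+\phi_j)$ is the density of the distribution with planted
solution $x$. We expand it and keep the terms with at most $d$ factors. For
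$T,J\subseteq[M]$ and $q\colon\cube^n\to\R$, let
\[
 \phi_T=\prod_{j\in T}\phi_j,\qquad
 e^J_r=\sum_{T\subseteq J,\ |T|=r}\phi_T,\qquad
 H=\sum_{r=0}^d e^{[M]}_r,\qquad
 L_I(q)=\E_x[H(x,I)\,q(x)] .
\]

\subsection{The Moment Estimate}

\begin{definition}
Let $J\subseteq[M]$. A real function $g$ of $I_J$ is \emph{spread} if
$\E[\,|g|\mid I_T=a]\le2^{|T|}$ for every $T\subseteq J$ and every value $a$ of
$I_T$.
\end{definition}

Any function with $|g|\le1$ is spread. The next lemma says that, on average
against a spread function, $e_r^J$ behaves as if it were bounded by $\delta^r$.

\begin{lemma}\label{lem:moment}
Let $g$ be a spread function of $I_J$, and let $1\le r\le d$. Then for every
$q\colon\cube^n\to\R$,
\[
 \left|\E[g\,q\,e_r^J]\right|\le\delta^r\left(\E|q|+\delta^d\|q\|_\infty\right).
\]
\end{lemma}

\begin{proof}
For functions of $x$, write $f\preceq f'$ if
$|\widehat f(\alpha)|\le\widehat{f'}(\alpha)$ for all $\alpha$. This relation is
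transitive, is preserved by sums and products, and implies $\E f\le\E f'$. In
this proof, $Z$ ranges over the subsets of $[k]$ of size at least $t$.

Let $v_j=\sum_Z\prod_{i\in Z}x_{S_i}$ if $I_j$ has scope $S$, and $v_j=0$ if
$I_j$ is empty. By \eqref{eq:rho}, $\phi_j\preceq v_j$ for every value of $I_j$.
By \eqref{eq:model} and the bound $|\Enk|\ge n^k/2$,
\[
 \sum_{j}\E_I v_j
 \;\preceq\;\frac{2m}{n^k}\sum_{S\in[n]^k}\sum_Z\prod_{i\in Z}x_{S_i}
 \;=\;2m\sum_Z\bar x^{|Z|}.
\]
Put $G(x)=\E_I[g\,e_r^J]$ and $W=4m\sum_Z\bar x^{|Z|}$. Since $g$ is spread and
the slots are independent,
\[
 G\;\preceq\sum_{T\subseteq J,\ |T|=r}\E_I\Big[|g|\prod_{j\in T}v_j\Big]
 \;\preceq\;2^r\sum_{T\subseteq J,\ |T|=r}\ \prod_{j\in T}\E_I v_j
 \;\preceq\;\Big(2\sum_j\E_I v_j\Big)^r\;\preceq\;W^r .
\]

Pointwise, $|W|\le2^{k+2}m|\bar x|^t$. For even $s$ we have
$\E\bar x^s\le(s/n)^{s/2}$, because a product $x_{i_1}\cdots x_{i_s}$ has mean
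zero unless its indices can be matched in equal pairs, and at most
$s^{s/2}n^{s/2}$ index sequences admit such a matching. Take the even integer
$\ell=2\lceil d/(2r)\rceil$, so that $d\le r\ell\le3d$. Then by \eqref{eq:d},
\[
 \E G^\ell\;\le\;\E W^{r\ell}
 \;\le\;\left(2^{k+2}m\,(tr\ell/n)^{t/2}\right)^{r\ell}\;\le\;\delta^{2r\ell}.
\]
Finally, apply the inequality $u\le1+u^\ell$ to $u=|G(x)|/\delta^r$. It gives
\[
 \left|\E[g\,q\,e_r^J]\right|=|\E[qG]|
 \le\delta^r\left(\E|q|+\|q\|_\infty\,\delta^{-r\ell}\E G^\ell\right)
 \le\delta^r\left(\E|q|+\delta^{d}\|q\|_\infty\right).\qedhere
\]
\end{proof}

\section{Non-negativity with High Probability}\label{sec:nonneg}

\begin{lemma}\label{lem:nonneg}
For every fixed $q\colon\cube^n\to[0,\infty)$,
\[
 \Prob_I\left[L_I(q)<-2^{-d}\|q\|_\infty\right]\le2^{-d/2}.
\]
\end{lemma}

\begin{proof}
The claim is trivial for $q=0$, so by scaling we may take $\|q\|_\infty=1$. Let
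$B$ be the set of instances with $L_I(q)<-2^{-d}$, and suppose that
$\Prob[B]>2^{-d/2}$. Choose $U\subseteq[M]$ and a value $a$ of $I_U$ to maximize
\[
 2^{-|U|}\,\Prob[B\mid I_U=a].
\]
Comparison with the empty set gives $2^{-|U|}\ge\Prob[B]$, so $|U|<d/2$. Fix
$I_U=a$ for the rest of the proof, let $J=[M]\setminus U$, and define
\[
 g(I_J)=\frac{\mathbf 1_B(a,I_J)}{\Prob[B\mid I_U=a]} .
\]
Then $\E g=1$. Moreover $g$ is spread, since for $T\subseteq J$ maximality gives
\[
 \E[g\mid I_T=a']=\frac{\Prob[B\mid I_U=a,\ I_T=a']}{\Prob[B\mid I_U=a]}\le2^{|T|}.
\]
The quantity $\E[g\,q\,H]$ is an average of $L_I(q)$ over instances in $B$, so
it is less than $-2^{-d}$. We now show that it is at least $-2^{-d}$.

Group the terms of $H$ by their number of factors from $J$:
\[
 H=\sum_{r=0}^d\pi_r\,e_r^J,\qquad\text{where}\qquad
 \pi_r=\sum_{T\subseteq U,\ |T|\le d-r}\phi_T .
\]
As $I_U$ is fixed, each $\pi_r$ is a function of $x$ alone. By \eqref{eq:phi},
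$|\pi_r|\le2^{k|U|}\le K$, where $K=2^{kd/2}$. For $r\le d/2$ the condition
$|T|\le d-r$ always holds, so $\pi_r=\pi_0=\prod_{j\in U}(1+\phi_j)\ge0$.

The term $r=0$ contributes $\E[q\pi_0]\ge0$ to $\E[g\,q\,H]$. To every other
term we apply Lemma~\ref{lem:moment} with the function $q\pi_r$. Using
$\sum_{r\ge1}\delta^r\le\frac13$, we get
\begin{align*}
 \E[g\,q\,H]
 &\ge\E[q\pi_0]-\sum_{1\le r\le d/2}\delta^r\left(\E[q\pi_0]+\delta^dK\right)
   -\sum_{r>d/2}2\delta^rK\\
 &\ge-\tfrac13\delta^dK-\tfrac23\delta^{d/2}K
 \;\ge\;-(2^k\delta)^{d/2}\;\ge\;-2^{-d}.
\end{align*}
This contradiction proves the lemma.
\end{proof}

\section{Proof of LP Lower Bounds}\label{sec:lb}

We first control the total mass of $L_I$ and the weight it gives to violated
constraints.

\begin{lemma}\label{lem:value}
We have $\E_I|L_I(1)-1|\le3\delta$ and $\E_I|L_I(V_I)|\le2m\delta^d$.
\end{lemma}

\begin{proof}
Let $q$ be a function of $x$ with $|q|\le1$. Taking $g$ to be the sign of
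$\E_x[q\,e_r^J]$ in Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:l1}
 \E_{I_J}\Big|\E_x[q\,e_r^J]\Big|\le2\delta^r\qquad(1\le r\le d).
\end{equation}
The first claim follows by summing this over $r$, with $q=1$ and $J=[M]$.

For the second, let $u_j$ be the indicator that $x$ violates $I_j$, so that
$V_I=\sum_ju_j$. With $J=[M]\setminus\{j\}$ we have
\[
 H=(1+\phi_j)\sum_{r<d}e_r^J+e_d^J .
\]
By \eqref{eq:phi}, $u_j(1+\phi_j)=0$, and therefore $u_jH=u_je_d^J$. Conditioned
on $I_j$, the function $u_j$ depends only on $x$, and it is zero if $I_j$ is
empty. So \eqref{eq:l1} gives
$\E_I|L_I(u_j)|\le2\delta^d\Prob[I_j\text{ is not empty}]$. These probabilities
sum to $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=c_0/8$, so that $e^{cD}\le2^{d/4}$ for large $n$. Consider a formulation
of size $R\le2^{d/4}$. For each $i\le R$, let
$q_i(x)=\beta_i-\inner{a_i,y^x}\ge0$ be the slack of the $i$-th inequality, and
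let $x^i$ be an assignment maximizing $q_i$. None of these depend on $I$.

By Lemma~\ref{lem:nonneg} with a union bound, and by Lemma~\ref{lem:value} with
Markov's inequality, the conditions
\[
 L_I(q_i)\ge-2^{-d}q_i(x^i)\ \text{ for all }i,\qquad
 L_I(1)\ge\tfrac12,\qquad
 L_I(V_I)\le2^{-d}
\]
all hold except with probability at most
$2^{-d/4}+6\delta+2m(2\delta)^d\le\gamma$. Fix an instance for which they hold,
and define the linear functional
\[
 \Lambda(q)=L_I(q)+2^{-d}\sum_{i=1}^Rq(x^i).
\]
Then $\Lambda(1)\ge\frac12$. Also $\Lambda(q_i)\ge0$ for each $i$, since the
$i$-th added term compensates for $L_I(q_i)$ and the other added terms are
non-negative. Applying $\Lambda$ to each coordinate of $y^x$, define the point
\[
 y^*=\frac{\Lambda(x\mapsto y^x)}{\Lambda(1)} .
\]
By linearity, $\beta_i-\inner{a_i,y^*}=\Lambda(q_i)/\Lambda(1)\ge0$ for each
$i$, so $y^*\in Q$. By linearity again, and since $V_I\le n^k$,
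\[
 |I|-\inner{w^I,y^*}=\frac{\Lambda(V_I)}{\Lambda(1)}
 \le2\cdot2^{-d}\left(1+Rn^k\right)\le2^{-d/4}\le e^{-cD}
\]
for large $n$. Hence $\LP(I)\ge|I|-e^{-cD}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
If $t\le2$, the range of $\Delta$ is empty. If $t>k$, then $P\equiv1$ and
$\LP(I)\ge|I|$ always. By Chebyshev's inequality, $|I|-1>(1-\eta)m$ with
probability $1-o(1)$. So for $t>k$ no formulation refutes with constant
probability, and we may assume $3\le t\le k$.

Suppose a formulation $\eta$-strongly refutes with probability at least a
constant $\sigma>0$. Then $\LP(I)<|I|-1$ with probability at least
$\sigma-o(1)$. By Theorem~\ref{thm:main} with $\gamma=\sigma/2$, its size
exceeds $\exp(cX^{1/t})$, where $X=n^{t-2}/\Delta^2\ge n^{2\eps}$. Since
$1/t>(1-\nu)/k$, we have $cX^{1/t}\ge X^{(1-\nu)/k}$ for large $n$.
\end{proof}

\end{document}
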